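\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\dKO}{\widehat{\mathrm{KO}}{}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\sTr}{\mathsf{sTr}_{\mathrm{Cl}_n}}
\newcommand{\Index}{\mathrm{Index}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\eft}{\hbox{-{\sf eft}}}
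\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The index of a $1|1$-dimensional field theory from a path of mass terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berwick-Evans's theorem that $1|1$-dimensional Euclidean field theories with energy cutoffs have an index in differential KO-theory. The index is represented by one map to Karoubi's classifying space and one differential form, both given by global formulas. The proof needs neither \v{C}ech gluing nor a new model of differential KO-theory.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Stolz and Teichner predict that Euclidean field theories of dimension $1|1$ over a manifold $M$ are cocycles for the real K-theory of $M$ \cite{ST04,HST,ST11}. Berwick-Evans \cite{BE} defined a groupoid $1|1\eft^n(M)$ of real, reflection positive theories of degree $n$ with energy cutoffs, and constructed the predicted cocycle map on it. The purpose of this paper is to give a short, self-contained proof of his theorem.

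\begin{thm}[{\cite[Theorem~1.1]{BE}}]\label{thm:main}
Let $M$ be a smooth manifold, not necessarily compact, and let $n\in\Z$. Every $E\in 1|1\eft^n(M)$ gives rise to a real vector bundle $V\to M$, possibly of infinite rank, with a self-adjoint $\Cl_n$-linear superconnection $\A$. The families index of $\A$ refines to a class
\[
\Index(E)\in\dKO^n(M)
\]
with curvature $\Ch(\A)$, which is natural in $M$ and depends only on the isomorphism class of $E$. If $E$ flows to zero under the renormalization group, then the image of $\Index(E)$ in $\KO^n(M)$ vanishes.
\end{thm}

\subsection{The main idea}

Let $D$ be the degree zero part of $\A$ and let $\eps$ be the grading involution. A \emph{mass term} is, roughly, an invertible symmetric operator $L$ that anticommutes with the Clifford generators. Integrating the Chern form of $\A+rL$ over $r\ge0$ gives a closed form $\Phi(\A,L)$. For $L=\pm\eps$ the integral is Gaussian and equals $\pm\frac12\Ch(\A)$. On a trivial bundle $S$ of finite rank, a mass term is a map to Karoubi's classifying space for $\KO^n$, and $\Phi$ computes its Pontryagin character form $\Ph$.

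A path of mass terms on $V\oplus S$ from $\eps\oplus(-\eps)$ to $(-\eps)\oplus T$ therefore yields a class $[T]\in\KO^n(M)$ and, by Stokes' theorem, a form $\eta$ with $\Ph(T)+d\eta=\Ch(\A)$. The pair $(T,\eta)$ is a differential cocycle in the sense of Hopkins and Singer.

Such a path can be written down. A partition of unity provides a map $u\colon V\to S$ that records the low-energy states, and we take
\begin{equation}\label{eq:T}
T=u(D+2\eps)u^*-\eps,
\end{equation}
\begin{equation}\label{eq:L}
L_s=(1-s)\begin{pmatrix}\eps&0\\0&-\eps\end{pmatrix}
+s\begin{pmatrix}-\eps&0\\0&T\end{pmatrix}
+2s(1-s)\begin{pmatrix}D&\eps u^*\\ \eps u&0\end{pmatrix},\qquad 0\le s\le1.
\end{equation}
The invertibility of $L_s$ comes down to a $2\times2$ determinant.

\subsection{Technical overview}

In \cite{BE} the index is assembled from low-energy bundles over the members of an open cover. These are turned into a $\KO$-class using a topological category of Clifford modules, the nerve of the cover and Kuiper's theorem. The differential refinement uses a \v{C}ech--de~Rham cocycle, a coboundary made from local eta forms, and a model of $\dKO$ constructed in the companion paper \cite{BE2}. Formulas \eqref{eq:T} and \eqref{eq:L} replace these steps. Our inputs are Karoubi's description of $\KO^n$, the Hopkins--Singer definition of $\dKO^n$, and textbook facts about nuclear spaces. From \cite{BE} we take only definitions.

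We also assume less. The cutoff condition in \cite[Definitions~7.1 and~C.16]{BE} postulates that the local eta forms converge and transgress the Chern form. We do not use this: the one estimate we need follows from the trace class axiom.

Most of the ingredients are known. The superconnection is extracted as in \cite{BE}, by differentiating super parallel transport \cite{Du}. At high energy, \eqref{eq:L} is the suspension path of Atiyah and Singer \cite{AS}. Formula \eqref{eq:T} is a polynomial substitute for the Cayley transform, which appears in this role in \cite{Q2,HST}. In finite rank the forms $\Phi$ are those of Gomi and Yamashita \cite{GY}, who build on Quillen's odd Chern character \cite{Q1} and call our mass terms \emph{gradations}. The closest earlier constructions are those of Freed--Lott \cite{FL} and Gorokhovsky--Lott \cite{GL} in complex K-theory, where a family is made invertible by a finite rank modification and one takes its eta form \cite{BC}. Our use of the Volterra series follows \cite[Chapter~9]{BGV}. What we add is the explicit path \eqref{eq:L}, which treats every degree and every base at once, and the observation that the axioms of a field theory already supply the analysis.

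\begin{rmk}
We work directly in the Hopkins--Singer group, and do not trace through the isomorphism between that group and the model of \cite{BE2}. We do check that our class has the underlying $\KO$-class, the curvature and the local expression prescribed in \cite{BE}; see Lemma~\ref{lem:top}, Proposition~\ref{prop:eta} and Proposition~\ref{prop:local}.
\end{rmk}

\subsection*{Outline}
In \S\ref{sec:super} we recall the definition of $1|1\eft^n(M)$ and extract the superconnection. In \S\ref{sec:mass} we construct the forms $\Phi$, and in \S\ref{sec:index} we prove Theorem~\ref{thm:main}. Appendix~\ref{sec:local} gives the local formula for the index and is not needed for the proof.

\section{Extracting a superconnection from a field theory}\label{sec:super}

\subsection{Clifford modules, bundles and traces}\label{sec:conv}

The real superalgebra $\Cl_n$ has $|n|$ odd anticommuting generators $c_j$, with $c_j^2=-1$ if $n>0$ and $c_j^2=1$ if $n<0$. Modules are graded by an involution $\eps$, and metrics make $\eps$ and the $c_j$ orthogonal. An operator is \emph{Clifford linear} if it supercommutes with the $c_j$. Put
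\[
\Gamma=2^{-|n|/2}c_1\cdots c_{|n|},\qquad \sTr(X)=\Tr(\eps\Gamma X).
\]
Manifolds may have corners. Integration over an interval $I$ is defined by $\int_I(\alpha_s+ds\wedge\beta_s)=\int_I\beta_s\,ds$.

As in \cite{BE}, vector bundles are locally trivial with a nuclear Fr\'echet space $F$ as fiber. In a trivialization, a bundle map is a family of continuous operators $X_m$ with $X_mv$ smooth in $m$. By the Banach--Steinhaus theorem, this family and each of its derivatives are equicontinuous over compact sets.

We use three standard facts \cite[III.7, III.9]{Sch}, \cite[Theorem~1.7]{ST12}. Bounded subsets of $F$ are relatively compact. For each continuous seminorm $q$, the map from $F$ to the associated Banach space $F_q$ is nuclear. Nuclear operators $X$ on $F$ have a trace, and $\Tr(XY)=\Tr(YX)$ for continuous $Y$.

Call a family of operators \emph{uniformly nuclear} if its members map the unit ball of one continuous seminorm $q$ into one bounded set. They then factor through $F\to F_q$, so they are nuclear and their traces are bounded. This property is preserved by averaging and by composition with equicontinuous families. Applied to Taylor remainders, this shows that $\Tr X$ is smooth, and that $\Tr$ commutes with differentiation, whenever $X$ and each of its derivatives are locally uniformly nuclear.

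The trace of a bundle map in \cite[\S6.6]{BE} is that of \cite{ST12}. It is defined on \emph{trace class} maps, which locally have the form $\sum_ja_j\,v_j\otimes\varphi_j$ with $\sum|a_j|<\infty$, a bounded sequence of sections $v_j$, and an equicontinuous sequence of bundle maps $\varphi_j$ to the trivial line. Such a map is locally uniformly nuclear, and we use nothing else about it.

\subsection{Admissible superconnections}

Let $D$ be an odd, symmetric, Clifford linear endomorphism of a metrized bundle $V$ of $\Cl_n$-modules. A number $\lambda>0$ is a \emph{cutoff} over an open set if the eigenspaces of $D^2$ with eigenvalue less than $\lambda$ add up to a smooth subbundle $V^{<\lambda}\subset V$ of finite rank there. The orthogonal projection $p$ onto $V^{<\lambda}$ is then a bundle map that commutes with $D$, $\eps$ and the $c_j$. We write $V^{\ge\lambda}=\ker p$.

\begin{defn}
A Clifford linear superconnection $\A$ on a real metrized bundle $V$ is \emph{admissible} if its degree zero part $D$ is symmetric and
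\begin{enumerate}
\item $-D^2$ generates a semigroup of bundle maps $e^{-tD^2}$ that is smooth in $t\ge0$ and locally uniformly nuclear for each $t>0$;
\item every point of $M$ has a neighborhood with a cutoff.
\end{enumerate}
\end{defn}

If $\lambda$ is a cutoff near $m$, then so is any smaller positive number that is not an eigenvalue of $D_m^2$. Hence direct sums, as well as pullbacks, of admissible superconnections are admissible. A bundle map $X$ that commutes with $D^2$ also commutes with $e^{-tD^2}$, since $e^{-(t-t')D^2}Xe^{-t'D^2}$ has zero derivative in $t'$.

\subsection{The superconnection of a field theory}

Functions on the supermanifold $\Map(\R^{0|1},M)$ are complex differential forms on $M$. In these terms, an object $E$ of $1|1\eft^n(M)$ provides the following \cite[Definition~1.11, \S6, \S7.1]{BE}. We omit the data and conditions that we do not need.

\begin{enumerate}
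\item[(a)] \emph{A representation of superpaths.} There are bundles $\cV_\pm$ of $\Cl_{\pm n}\otimes\CC$-modules over $\Map(\R^{0|1},M)$ and even Clifford linear operators $\rho_\pm(t,\theta)$ on their sections. These are smooth for $\pm t\ge0$, satisfy $\rho_\pm(0,0)=1$, and obey
\begin{align*}
\rho_\pm(t,\theta)\rho_\pm(t',\theta')&=\rho_\pm(t+t'+\theta\theta',\theta+\theta'),\\
\rho_\pm(t,\theta)(\alpha v)&=(\alpha-\theta\,d\alpha)\,\rho_\pm(t,\theta)v
\end{align*}
for odd variables $\theta,\theta'$ and forms $\alpha$.
\item[(b)] \emph{A pairing.} There is a form-valued pairing $b$ of $\cV_-$ with $\cV_+$ such that
\[
b(\rho_-(-t,-\theta)v,w)=(1+\theta d)\,b(v,\rho_+(t,\theta)w).
\]
\item[(c)] \emph{Reflection positivity.} There is an even antilinear isomorphism $\phi\colon\cV_+\to\cV_-$ with
\[
\phi(\alpha v)=\overline{i^{\deg\alpha}\alpha}\,\phi(v),\qquad \phi\,\rho_+(t,\theta)=\rho_-(-t,-i\theta)\,\phi .
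\]
Put $\langle v,w\rangle=b(\phi v,w)$. On $\cV_+|_M$ the formula $(v,w)=i^{-|v|}\langle v,w\rangle$, with $|v|\in\{0,1\}$ the parity, defines a positive definite hermitian metric for which $\eps$ and the $c_j$ are unitary.
\item[(d)] \emph{Reality.} An even involution of $\cV_+$ covers complex conjugation of forms and commutes with $\rho_+$ and the $c_j$. The metric is real on its fixed subbundle $V\subset\cV_+|_M$.
\item[(e)] \emph{Traces.} The bundle map $\rho_+(t,0)$ is trace class for $t>0$.
\item[(f)] \emph{Cutoffs.} The endomorphism $D$ of $V$ induced by $-\partial_\theta\rho_+(0,\theta)$ has a cutoff near every point.
\end{enumerate}
Isomorphisms preserve these structures. The renormalization group acts through $(t,\theta)\mapsto(\mu^2t,\mu\theta)$ and a rescaling of forms of positive degree, so it replaces $D$ by $\mu D$. Accordingly, $E$ \emph{flows to zero} if, for every $\lambda>0$ and every compact submanifold of $M$, there is a $\mu>0$ such that $\mu^2D^2$ has no eigenvalue $\le\lambda$ over that submanifold \cite[Definition~7.8]{BE}.

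\begin{prop}\label{prop:super}
An object $E$ gives an admissible superconnection $\A$ on $V$. It is self-adjoint for the graded hermitian pairing, meaning that
\begin{equation}\label{eq:sa}
i\langle\A v,w\rangle+(-1)^{|v|}\langle v,\A w\rangle=d\langle v,w\rangle .
\end{equation}
\end{prop}

\begin{proof}
A \emph{splitting} is an even, real, Clifford linear and $C^\infty(M)$-linear right inverse to the restriction of sections from $\cV_+$ to $\cV_+|_M$. To find one, patch the right inverses given by local trivializations with a partition of unity, and average over the finite group generated by the $c_j$ and the real structure. Forms of positive degree are nilpotent, so a splitting identifies the real sections of $\cV_+$ with $\Omega^\bullet(M;V)$.

Define $\A_\pm$ by $\rho_\pm(0,\theta)=1-\theta\A_\pm$ and set $\A=\A_+$. This operator is odd, real and Clifford linear, and the second identity in (a) is its Leibniz rule. At $t=0$, the coefficients of $\theta$ in (b) and (c) read
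\[
b(\A_-v,w)+(-1)^{|v|}b(v,\A w)=d\,b(v,w),\qquad \A_-\phi=i\,\phi\A .
\]
Together they give \eqref{eq:sa}, whose degree zero part is $(Dv,w)=(v,Dw)$. The first identity in (a) shows that $\rho_+(t,0)$ is a semigroup, and the coefficient of $\theta\theta'$ at $t=t'=0$ shows that its generator is $-\A^2$. Its restriction to $M$ is therefore $e^{-tD^2}$, and $\A$ is admissible by (e) and (f).
\end{proof}

\section{Mass terms and their characteristic forms}\label{sec:mass}

Throughout this section, $\A$ is an admissible superconnection on $V\to M$.

\subsection{Decay above a cutoff}

\begin{lem}\label{lem:decay}
Let $p$ be the projection for a cutoff near $m_0$. For some $\kappa>0$, the family $e^{\kappa t}e^{-tD^2}(1-p)$, $t\ge0$, is equicontinuous over a neighborhood of $m_0$.
\end{lem}

\begin{proof}
Put $Q=e^{-D^2}(1-p)$. For $m$ near $m_0$, all $Q_m$ map the unit ball of a seminorm $q$ into a compact set $K$. So $Q_{m_0}$ induces a compact operator on $F_q$, which has the same nonzero eigenvalues as $Q_{m_0}$, with the same multiplicities. Each corresponding complex eigenspace of $Q_{m_0}$ is finite-dimensional, $D$-invariant and orthogonal to $\ker D$. It thus contains an eigenvector of $D$ with real eigenvalue $\nu\neq0$, on which $Q_{m_0}$ acts by $e^{-\nu^2}<1$.

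The spectral radius on $F_q$ is therefore less than $1$, so for some $k$ we have $q(Q_{m_0}^kv)<\frac12$ for all $v\in K$. As $K$ is compact, the same holds for $m$ near $m_0$, and then $Q_m^{k+1}K\subset\frac12K$. Hence $2^jQ_m^{1+j(k+1)}$ maps the unit ball of $q$ into $K$ for every $j\ge0$. Since $e^{-tD^2}$ is equicontinuous for bounded $t$, we can take $\kappa=(\log2)/(k+1)$.
\end{proof}

\subsection{The form of a mass term}

We want to add the even operator $\eps$ to $\A$, and we follow \cite{Q1,GY} in changing the grading to allow this. For $j\in\Z/2$, let $\cE^j$ consist of the endomorphisms $X$ of $V$ with $Xc_k=(-1)^jc_kX$ for all $k$. The external direct sum $\cE=\cE^0\oplus\cE^1$ is a superalgebra. It acts on $V\otimes\R^{1|1}$, graded by the second factor alone, with $X\in\cE^j$ acting as $X\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)^j$. The Clifford linear endomorphisms form a subalgebra of $\cE$, and $\eps\in\cE^1$ supercommutes with it. For any $L\in\cE^1$ we may thus regard $\A+L$ as a superconnection on $V\otimes\R^{1|1}$.

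Define $\tau(X)=\Tr(\Gamma X)$ for nuclear $X\in\cE^{n+1}$, and $\tau=0$ on $\cE^n$. This is a supertrace: for $X\in\cE^j$ and $Y\in\cE^k$ with $j+k\equiv n+1$, we have $\tau(XY)=(-1)^{nk}\tau(YX)$ and $nk\equiv jk \pmod 2$. Extend $\tau$ and $\sTr$ linearly over forms acting on the left. An operator that anticommutes with $\eps$ has trace zero, so
\begin{equation}\label{eq:tau}
\tau(X)=0\quad\text{and}\quad\tau(X\eps)=\sTr(X)\qquad\text{for Clifford linear }X.
\end{equation}

\begin{defn}
A \emph{mass term} for $\A$ is a symmetric bundle map $L\in\cE^1$ with the following property. Near each point there is a cutoff $\lambda$ such that $L$ restricts to an automorphism of $V^{<\lambda}$ and to $x\eps+yD$ on $V^{\ge\lambda}$, where $x$ and $y\ge0$ are smooth functions with no common zero.
\end{defn}

Pull $\A$ back to $[0,\infty)\times M$, let $r$ be the coordinate on $[0,\infty)$, and put $\B=\A+rL$. Define
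\[
\Phi(\A,L)=-\frac1{\sqrt\pi}\int_{[0,\infty)}\tau\bigl(e^{-\B^2}\bigr),\qquad \Ch(\A)=\sTr\bigl(e^{-\A^2}\bigr),
\]
where in both cases we keep the components of degree $n$ modulo $4$.

\begin{prop}\label{prop:Phi}
The form $\Phi(\A,L)$ is well defined, smooth and closed. It is natural in $M$ and additive under direct sums, and $\Phi(\A,\pm\eps)=\pm\frac12\Ch(\A)$.
\end{prop}

\begin{proof}
Work over a small compact neighborhood in $M$. Write $\B^2=H+R$, where $H=(D+rL)^2$, and $R$ has positive form degree and is polynomial in $r$. On the finite rank bundle $V^{<\lambda}$ we have $H\ge\kappa r^2-C$ for some constants $\kappa,C>0$, because $L$ is invertible there. On $V^{\ge\lambda}$, the semigroup generated by $-H$ is
\[
e^{-tH}=e^{-tr^2x^2}\,e^{-t(1+ry)^2D^2}.
\]
After decreasing $\kappa$, Lemma~\ref{lem:decay} shows that the family $e^{\kappa tr^2}e^{-tH}$ on $V$ is equicontinuous for $r\ge0$ and $0\le t\le1$. For each $\delta>0$ it is uniformly nuclear in the range $\delta\le t\le1$, as we see by splitting off a factor $e^{-\delta D^2}$ on $V^{\ge\lambda}$.

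The semigroup generated by $-\B^2$ is given by the finite Volterra series
\[
e^{-t\B^2}=\sum_k(-1)^k\int_{t_0+\dots+t_k=t}e^{-t_0H}Re^{-t_1H}\cdots Re^{-t_kH}.
\]
For a coordinate derivative $\partial$ we have Duhamel's formula
\[
\partial e^{-tH}=-\int_0^te^{-(t-t')H}(\partial H)e^{-t'H}\,dt'.
\]
So each coefficient of $e^{-\B^2}$, and each derivative of a coefficient, is a finite sum of integrals over simplices of products
\[
e^{-t_0H}X_1e^{-t_1H}\cdots X_ke^{-t_kH},\qquad t_0+\dots+t_k=1,
\]
where the $X_j$ are bundle maps polynomial in $r$. One of the $t_j$ is at least $1/(k+1)$. These products are therefore uniformly nuclear, even after multiplication by $e^{\kappa r^2/2}$. By \S\ref{sec:conv}, the form $\tau(e^{-\B^2})$ is smooth, and it and all its derivatives are $O(e^{-\kappa r^2/2})$. Thus $\Phi(\A,L)$ is defined and smooth. It is visibly natural and additive.

The operator $e^{-(1-t)\B^2}\B e^{-t\B^2}$ has zero derivative in $t$, so $\B$ commutes with $e^{-\B^2}$. Hence $d\tau(e^{-\B^2})=\tau([\B,e^{-\B^2}])=0$. By Stokes' theorem, $d\Phi$ is a multiple of the boundary term $\tau(e^{-\A^2})$ at $r=0$, which vanishes by \eqref{eq:tau}.

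Finally, for $L=\pm\eps$ we have $\B^2=\A^2+r^2\pm dr\,\eps$, so \eqref{eq:tau} gives
\begin{equation}\label{eq:gauss}
\tau\bigl(e^{-\B^2}\bigr)=\mp\, e^{-r^2}dr\wedge\sTr\bigl(e^{-\A^2}\bigr).
\end{equation}
Integrating over $r$ proves the last claim.
\end{proof}

If $\A$ comes from a field theory, then $\rho_+(t,0)$ and $e^{-t\A^2}$ are semigroups with the same generator, and so they agree. Thus $\Ch(\A)$ is computed by the partition function of the theory at circumference $1$.

\section{The families index}\label{sec:index}

\subsection{Differential KO-theory}

Let $S_1$ be a finite-dimensional metrized $\Cl_n$-module that contains every irreducible graded module. Put $S_N=S_1^{\oplus N}$ and $S=\bigcup_NS_N$. Let $\cF_{n,N}$ be the manifold of invertible symmetric operators on $S_N$ that anticommute with the $c_j$. Let $\cF_n$ be the union of these manifolds along the inclusions $T\mapsto T\oplus(-\eps)$, with base point $-\eps$.

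Bott periodicity, in Karoubi's form, says that $\cF_n$ represents $\KO^n$, with addition given by direct sum \cite[III.4--5]{Ka}; see also \cite[\S24]{Mi}. A bundle of graded submodules $W\subset M\times S$ is classified by the operator $T_W$ that equals $\eps$ on $W$ and $-\eps$ on $W^\perp$.

Call $T\colon M\to\cF_n$ \emph{smooth} if it is locally a smooth map to some $\cF_{n,N}$. It is then locally a mass term for the trivial connection $d$ on $S_N$. The closed form
\[
\Ph(T)=\Phi(d,T)-\Phi(d,-\eps)
\]
does not depend on $N$, so it is globally defined. Up to normalization it is the form of \cite{GY}. We include a proof that it represents the right class.

\begin{lem}\label{lem:ph}
In each degree $k\equiv n\pmod 4$, the form $\Ph$ represents a nonzero constant multiple of the Pontryagin character.
\end{lem}

\begin{proof}
Since $\Ph$ is additive, its class in $H^k(\cF_n;\R)$ is primitive. The primitive classes of an infinite loop space are dual to its real homotopy groups, and $\pi_k\cF_n\otimes\R=\KO^{n-k}(\mathrm{pt})\otimes\R\cong\R$. So it suffices to find a map $T$ from the $k$-sphere with $\int\Ph(T)\ne0$.

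Adjoin anticommuting symmetric generators $\gamma_0,\dots,\gamma_k$ of square $1$ to $\Cl_n$. Since $k\equiv n\pmod4$, the product of all the generators is central and has square $1$. It therefore acts by $\pm1$ on an irreducible ungraded module, which we grade by $\eps=-\gamma_0$. Let $T(\xi)=\sum\xi_j\gamma_j$ for $|\xi|=1$. In polar coordinates, $\int\Ph(T)$ is a nonzero multiple of $\Tr(\Gamma\gamma_0\cdots\gamma_k)\int_{\R^{k+1}}e^{-|\xi|^2}d\xi\neq0$.
\end{proof}

As is customary for superconnections, we absorb these constants into the identifications $\KO^{n-k}(\mathrm{pt})\otimes\R\cong\R$. Integration of $\Ph$ is a cocycle on the smooth simplices of $\cF_n$. Extend it to a singular cocycle $\iota$, which represents the Pontryagin character by Lemma~\ref{lem:ph}.

By definition \cite[\S4]{HS}, an element of $\dKO^n(M)$ is represented by a map $f\colon M\to\cF_n$, a closed form $\omega$ of degree $n$ modulo $4$ called the \emph{curvature}, and a cochain $h$ with $\delta h=\omega-f^*\iota$. Two such triples are identified if they are the ends of a triple over $[0,1]\times M$ whose curvature is pulled back from $M$. In particular, a smooth map $T$ and a form $\eta$ of degree $n-1$ modulo $4$ define a class
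\[
[T,\eta]\in\dKO^n(M)
\]
with curvature $\Ph(T)+d\eta$ and underlying class $[T]\in\KO^n(M)$.

\subsection{The differential cocycle}

Let $\A$ be an admissible superconnection on $V\to M$.

\begin{defn}
A \emph{probe} is an even Clifford linear map $u\colon V\to M\times S$ such that
\begin{enumerate}
\item near each point, $u$ is a bundle map into some $S_N$ and vanishes on $V^{\ge\lambda}$ for some cutoff $\lambda$;
\item the operator $P=u^*u$ commutes with $D$, satisfies $P\le1$, and is the identity on $\ker D$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:probe}
Probes exist. Any two can be joined to a common third by probes over $[0,1]\times M$.
\end{lem}

\begin{proof}
Choose a countable, locally finite cover by relatively compact open sets $U_\alpha$, each with a cutoff $\lambda_\alpha$ such that $V^{<\lambda_\alpha}$ is trivial as a bundle of metrized modules. Choose even, isometric, Clifford linear embeddings $j_\alpha$ of these bundles into mutually orthogonal finite-dimensional submodules of $S$. Choose smooth functions $\psi_\alpha$ supported in $U_\alpha$ with $\sum\psi_\alpha^2=1$. Then
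\begin{equation}\label{eq:u}
u=\sum_\alpha\psi_\alpha j_\alpha p_\alpha\qquad\text{has}\qquad P=\sum_\alpha\psi_\alpha^2p_\alpha ,
\end{equation}
which gives (2). Condition (1) holds near $m$ for the largest $\lambda_\alpha$ with $m\in\operatorname{supp}\psi_\alpha$.

Given probes $u_0$ and $u_1$, we can choose each $j_\alpha$ orthogonal to their images over $U_\alpha$. Then $u_k^*u=0$, so $\cos(\pi s/2)u_k+\sin(\pi s/2)u$ is a probe over $[0,1]\times M$ for $k=0,1$.
\end{proof}

Fix a probe, and define $T$ and $L$ by \eqref{eq:T} and \eqref{eq:L}.

\begin{lem}\label{lem:inv}
Locally on $M$, the operator $L$ is a mass term for $\A\oplus d$ on $V\oplus S_N$ over $[0,1]\times M$. In particular, $T$ is a smooth map $M\to\cF_n$.
\end{lem}

\begin{proof}
Put $x=1-2s$ and $y=2s(1-s)$. The operator $L_s$ is symmetric, anticommutes with the $c_j$, and equals $x\eps+yD$ on $V^{\ge\lambda}$. It remains to show that it is injective on $V^{<\lambda}\oplus S_N$.

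Let $J=\eps D$, which is skew and commutes with $P$. The equation $\eps L_s(v,w)=0$ reads
\[
(x+yJ)v+yu^*w=0,\qquad w=yuv+su(2+J)u^*w .
\]
Applying $u^*$ to the second equation gives a linear system for $(v,u^*w)$ with commuting coefficients. Its determinant is
\[
\Delta=(x+yJ)\bigl(1-sP(2+J)\bigr)+y^2P .
\]
Diagonalize $J$ and $P$ simultaneously on $V^{<\lambda}\otimes\CC$, with eigenvalues $i\nu$ and $z\in[0,1]$. Using $y-s=sx$, we find
\[
\operatorname{Re}\Delta=x(1-2sz)+z(y^2+sy\nu^2),\qquad
\operatorname{Im}\Delta=\nu\bigl((1-z)y+szx^2\bigr).
\]
If $z=1$, then $\operatorname{Re}\Delta\ge x^2+y^2>0$. If $z<1$, then $\nu\ne0$, because $P=1$ on $\ker D$. In that case $\operatorname{Im}\Delta=0$ forces $y=0$, so $x=\pm1$ and $sz=0$, and then $\Delta=x\ne0$. Thus $\Delta$ is invertible. It follows that $v=u^*w=0$, and the second equation gives $w=0$.
\end{proof}

\begin{prop}\label{prop:eta}
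The form
\[
\eta=-\int_{[0,1]}\Phi(\A\oplus d,L)
\]
is globally defined and satisfies $\Ph(T)+d\eta=\Ch(\A)$. The class
\[
\Index(\A)=[T,\eta]\in\dKO^n(M)
\]
is independent of the probe and natural in $M$.
\end{prop}

\begin{proof}
Enlarging $N$ adds a constant summand $-\eps$ to $L$, which does not change $\eta$. So $\eta$ is globally defined. By Proposition~\ref{prop:Phi} and Stokes' theorem,
\[
d\eta=\bigl(\Phi(\A,\eps)+\Phi(d,-\eps)\bigr)-\bigl(\Phi(\A,-\eps)+\Phi(d,T)\bigr)=\Ch(\A)-\Ph(T).
\]
The pair $(T,\eta)$ is compatible with pullback of $\A$ and $u$. A probe over $[0,1]\times M$ gives a pair over $[0,1]\times M$ whose curvature is the pullback of $\Ch(\A)$, so its two ends define the same class. Now apply Lemma~\ref{lem:probe}.
\end{proof}

Hilbert spaces enter only when we compare $[T]$ with the usual definition of the index.

\begin{lem}\label{lem:top}
The class $[T]\in\KO^n(M)$ is the families index of $D$.
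\end{lem}

\begin{proof}
Use the probe \eqref{eq:u}, and embed the fiberwise Hilbert completion of $V$ in a trivial bundle of Hilbert modules. The index is the class of the normalized Fredholm family $G=(1-P)\sign D$. This is also what the bundles $V^{<\lambda_\alpha}$ and the partition of unity $\psi_\alpha^2$ give in the model of \cite[\S7]{HST} that is used in \cite{BE}.

The Atiyah--Singer equivalence from Fredholm operators to the norm completion of $\cF_n$, which is homotopy equivalent to $\cF_n$, sends $G$ to
\[
\eps\exp(\pi\eps G)=-\cos(\pi P)\,\eps+\sin(\pi P)\sign D;
\]
see \cite{AS} and \cite[\S3]{BCLR}. The segment from this operator to $(2P-1)\eps+PD$ consists of invertible operators. Indeed, the two terms anticommute, the coefficient of $\eps$ vanishes only where $P=\frac12$, and there the second term is invertible. The endpoint of the segment is \eqref{eq:T} with $P^{1/2}$ in place of $u$. The maps $\cos\vartheta\,P^{1/2}\oplus\sin\vartheta\,u$ join $P^{1/2}$ to $u$ without changing $P$. By the computation in Lemma~\ref{lem:inv}, they give a homotopy to $T$ through invertible operators.
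\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Proposition~\ref{prop:super} provides the self-adjoint superconnection $\A$ and shows that it is admissible. Set $\Index(E)=\Index(\A)$. By Proposition~\ref{prop:eta} and Lemma~\ref{lem:top}, this class has curvature $\Ch(\A)$ and refines the families index.

The one remaining choice is the splitting. The segment between two splittings gives an admissible superconnection over $[0,1]\times M$. It is conjugate to the pullback of $\A$ by an even automorphism that is linear over forms and over $\Cl_n$. Its Chern form is therefore pulled back from $M$, and the two splittings give the same class. Isomorphisms and pullbacks of field theories carry splittings to splittings and probes to probes. So $\Index(E)$ is natural and depends only on the isomorphism class of $E$.

Suppose that $E$ flows to zero. Taking the compact submanifold to be a point shows that $\ker D=0$ everywhere. Then $u=0$ is a probe, and $T=-\eps$ is the constant map to the base point of $\cF_n$.
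\end{proof}

\appendix

\section{The index in terms of local eta forms}\label{sec:local}

We recover the local description of the index used in \cite{BE}. For a form $\beta$ of degree $n-1$ modulo $4$, write $[T,\eta]+a(\beta)=[T,\eta+\beta]$.

\begin{lem}\label{lem:rules}
The index of admissible superconnections has the following properties.
\begin{enumerate}
\item If $\A$ is defined over $[0,1]\times M$, with ends $\A_0$ and $\A_1$, then
\[
\Index(\A_0)=\Index(\A_1)-a\Bigl(\int_{[0,1]}\Ch(\A)\Bigr).
\]
\item If the degree zero part $D'$ of $\A'$ has no kernel, then
\[
\Index(\A\oplus\A')=\Index(\A)-a\Bigl(\int_{Y\in[0,\infty)}\Ch(\A'+YD')\Bigr).
\]
\item If $\nabla$ is the induced connection on a finite rank bundle of submodules $W\subset M\times S$, then $\Index(\nabla)=[T_W,0]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(T,\eta)$ represent $\Index(\A)$, and let $s$ be the coordinate on $[0,1]$. The pair $(T,\eta-\int_{[0,s]}\Ch(\A))$ has curvature pulled back from $M$. Compare its two ends.

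(2) Use a probe that vanishes on the second summand. On that summand $L=x\eps+yD'$, so $\B=(\A'+YD')+X\eps$ with $(X,Y)=(rx,ry)$. The map $(r,s)\mapsto(X,Y)$ is an orientation-preserving diffeomorphism from $(0,\infty)\times(0,1)$ to the upper half-plane. Integrate over $X\in\R$ using \eqref{eq:gauss}.

(3) Take $u$ to be the inclusion, so that $T=T_W$. If $n$ is odd, the coefficients of $\B^2$ commute with $\eps$ while $\Gamma$ anticommutes with it, so $\eta=0$. If $n$ is even, then $\eta$ has odd degree. The terms of $\B^2$ of odd degree along $M$ exchange $W\oplus uW$ with $(uW)^\perp$, and the other terms preserve these bundles. So again $\eta=0$.
\end{proof}

By (1) and (3), the index of any Clifford linear connection on a finite rank bundle is its usual differential class: a classifying map together with a Chern--Simons form.

Now let $\lambda$ be a cutoff over $U\subset M$. Put $W=V^{<\lambda}$ and $\nabla=p\A^{[1]}p$. Let $\Pi\nabla$ denote the same connection on the parity reversal $\Pi W$, on which $\eps$ and the $c_j$ act with the opposite sign. Consider the following path of superconnections on $V\oplus\Pi W$. Starting from $\A\oplus\Pi\nabla$, add $r\left(\begin{smallmatrix}0&p^*\\p&0\end{smallmatrix}\right)$ for $0\le r\le1$. The degree zero part now has no kernel, and we scale it to infinity.

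Let $\eta_\lambda$ be minus the integral of $\Ch$ along this path, so that $d\eta_\lambda=\Ch(\A)-\Ch(\nabla)$. This is the eta form of \cite[\S7.2]{FL}, on which the local forms in \cite{BE} are modeled. In those papers the components of $\A$ of degree at least two are also damped along the path. By Stokes' theorem and the estimate in the proof of Proposition~\ref{prop:Phi}, that changes $\eta_\lambda$ only by an exact form.

\begin{prop}\label{prop:local}
We have $\Index(\A)|_U=\Index(\nabla)+a(\eta_\lambda)$.
\end{prop}

\begin{proof}
The first part of the path changes the degree zero term only on the finite rank summand $W\oplus\Pi W$, so it is admissible. Lemma~\ref{lem:rules}(1) and (2) give
\[
\Index\bigl((\A\oplus\Pi\nabla)\oplus\nabla\bigr)=\Index(\nabla)+a(\eta_\lambda).
\]
Apply the same argument to the summand $\Pi\nabla\oplus\nabla$ instead. Along its path the curvature is $\nabla^2+r^2+dr\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so the coefficient of $dr$ in the exponential is off-diagonal and the eta form vanishes. The left side therefore also equals $\Index(\A)|_U$.
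\end{proof}

\end{document}
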